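\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{introstable}{Theorem~\ref{stable}}
\newtheorem*{introqc}{Theorem~\ref{quasiconvex}}
\newtheorem*{intromain}{Theorem~\ref{main}}
\newtheorem*{introcor}{Corollary~\ref{two_free}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bt}{b^{(2)}}
\newcommand{\normal}[1]{\langle\langle #1 \rangle\rangle}
\DeclareMathOperator{\rk}{rk}
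\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\bs}{BS}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{A short proof of the reduction to primitive extension groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linton proved that a one-relator group is hyperbolic (and virtually special) as soon as its primitive extension subgroups are. We give a short proof that uses neither one-relator towers nor the classification of $2$-free exceptional intersection groups. Their place is taken by a dimension count in $L^2$-homology which, together with the dependence theorem of Louder and Wilton, gives every torsion-free one-relator group on at least three generators a stable Magnus splitting. On the way we reprove that Magnus subgroups of torsion-free hyperbolic one-relator groups are quasi-convex.
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated one-relator group $G = F(\Sigma)/\normal{w}$ cannot be hyperbolic if it has a Baumslag--Solitar subgroup, and Gersten's conjecture says that nothing else can go wrong. Linton \cite{linton_hyp} reduced the conjecture to two explicit families of two-generator groups, the primitive extension groups. The purpose of this article is to give a short proof of his theorem.

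The argument is an induction built on the \emph{Magnus subgroups} of $G$, those generated by a subset of $\Sigma$ that misses some letter of the cyclically reduced word $w$. The basic fact about them is due to Magnus \cite{magnus}.

\begin{theorem*}[Freiheitssatz]
A subset of $\Sigma$ that misses a letter of $w$ freely generates a free subgroup of $G$.
\end{theorem*}

An epimorphism $\phi\colon G\to\Z$ exhibits $G$ as an HNN-extension of a one-relator group $H$ along Magnus subgroups. To carry hyperbolicity from $H$ to $G$, one wants the edge groups to be quasi-convex and the splitting to be \emph{stable}, meaning that all sufficiently long paths in the Bass--Serre tree have cyclic stabilisers.

Linton obtains these properties in two articles. The first \cite{linton_hier} develops one-relator towers and settles the case of $2$-free groups. The second \cite{linton_hyp} determines which groups with an exceptional intersection are $2$-free, by word combinatorics and a case analysis of graphs of rank two, and uses the answer to control a special kind of tower. Recent preprints prove Gersten's conjecture itself \cite{openai_hyp, km} and the virtual specialness of hyperbolic one-relator groups \cite{openai_vs}. Together they imply Linton's theorem, but by a much longer route: \cite{openai_hyp}, for instance, starts from the quasi-convexity theorem of \cite{linton_hyp} and adds an analysis of geodesic currents.

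We work with one splitting at a time. Write $\cL(G)$ for the set of finitely generated non-cyclic subgroups of $G$ whose first $L^2$-Betti number is zero. The main step is the following criterion.

\begin{introstable}
Let $G$ be a torsion-free one-relator group. If an epimorphism $\phi\colon G\to\Z$ vanishes on every member of $\cL(G)$, then the Magnus splittings associated with $\phi$ are stable.
\end{introstable}

When $|\Sigma|\geq 3$, the dependence theorem of Louder and Wilton \cite{lw} provides such a $\phi$. When $|\Sigma|\leq 2$, the Magnus subgroups of $G$ are cyclic. An induction on the length of $w$ then gives the torsion-free case of Linton's quasi-convexity theorem.

\begin{introqc}
In a torsion-free hyperbolic one-relator group, every Magnus subgroup is quasi-convex.
\end{introqc}

It remains to consider unstable splittings of two-generator groups. By induction $H$ is hyperbolic, and in that case the theorems of Collins \cite{collins_08} and Howie \cite{howie} quickly show that the relator is a Christoffel word of the kind that defines a primitive extension group (Definition \ref{pe_group}). We never need to know whether $H$ is $2$-free. This proves the main theorem of \cite{linton_hyp}.

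\begin{intromain}
Let $G$ be a one-relator group. If every primitive extension subgroup of $G$ is hyperbolic, then so is $G$. If every such subgroup is also virtually special, then so is $G$.
\end{intromain}

No theorem of Linton's enters the proof, so we also recover the hyperbolicity theorem of \cite{linton_hier}.

\begin{introcor}
Every $2$-free one-relator group is hyperbolic and virtually special.
\end{introcor}

The results that we quote are stated where they are needed. Apart from standard facts, they are results on which \cite{linton_hyp} also rests, together with the formalism of $L^2$-Betti numbers and Linnell's theorem on zero divisors over orderable groups. The Atiyah conjecture is not used.

\subsection*{Attribution}
The notion of stability, the bound on the ranks of path stabilisers and the passage from stability to acylindricity originate in \cite{linton_hier}; see also \cite[Sections 2 and 3]{openai_hyp}. The rank inequality behind Lemma \ref{inert} is due to Jaikin-Zapirain and Linton \cite{jl}, and the idea of expressing such inequalities by injectivity in $L^2$-homology is from \cite{aj}. Choosing $\phi$ to kill a subgroup of rank two containing $w$ is implicit in the factored towers of \cite{linton_hyp}. The work closest to Section \ref{stable_section} is that of Kharlampovich and Miasnikov \cite[Sections 5 and 6]{km}, who show that this choice gives a stable splitting by means of an index bound for freely indecomposable subgroups. They also use homology over a division ring for rank and Euler characteristic estimates. Our use of cyclic covers imitates L\"uck's vanishing theorem for mapping tori \cite{luck}, and the shortening of the relator in Section \ref{pe_section} goes back to Masters \cite{masters}. What we add is the count that proves Theorem \ref{stable}, the arguments for Proposition \ref{exceptional} and Theorem \ref{quasiconvex}, and the resulting short route.

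\section{Preliminaries on one-relator groups}

One-relator groups are finitely generated and relators are cyclically reduced. If the relator is not a proper power, the group is torsion-free and has cohomological dimension at most two \cite{ls}. The trivial group counts as cyclic. Paths in trees are reduced, and their stabilisers are pointwise stabilisers.

\subsection{Magnus splittings}
\label{splitting_section}

Let $G = F/\normal{w}$ be torsion-free, with $w\neq 1$, and let $\phi\colon G\to\Z$ be an epimorphism. Choose a basis $\{t\}\sqcup S$ of $F$ with $\phi(t) = 1$ and $\phi(S) = 0$. The elements $x_i = t^{-i}xt^i$, for $x\in S$ and $i\in\Z$, form a basis of the kernel of $F\to\Z$, so $w$ is conjugate to a cyclically reduced word $r$ in them. Let $I_x$ be the smallest interval containing the subscripts with which $x$ occurs in $r$, or $\{0\}$ if there are none. Put
\[
H = \langle x_i \ (x\in S,\ i\in I_x)\mid r\rangle,\qquad A = \langle x_i\mid i\neq\max I_x\rangle,\qquad B = \langle x_i\mid i\neq\min I_x\rangle.
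\]
Then $A$ and $B$ are Magnus subgroups of $H$, and $G$ is the HNN-extension of $H$ in which $t^{-1}At = B$ by raising subscripts \cite[Section IV.5]{ls}. We call this a \emph{Magnus splitting} associated with $\phi$.

In its Bass--Serre tree $T$, the edge $gA$ is directed from $gH$ to $gtH$, and the vertex $gH$ has \emph{height} $\phi(g)$. The edges leaving the vertex $H$ form the $H$-set $H/A$ and those entering it form $H/B$. The splitting is \emph{stable} if, for some $n\geq 1$, all paths of length $n$ have cyclic stabiliser. It is \emph{acylindrical} if, for some $n$, they all have trivial stabiliser.

\subsection{Hyperbolic groups}

We use the following standard facts; see \cite{bh, gmrs}. A subgroup of a hyperbolic group is quasi-convex if and only if it is finitely generated and undistorted, and cyclic subgroups are quasi-convex. If $K$ and $M$ are quasi-convex, then each $K\cap hMh^{-1}$ is quasi-convex, and it is infinite for only finitely many double cosets $KhM$. A hyperbolic group contains no $\bs(1, n)$ with $n\neq 0$. In a torsion-free hyperbolic group, if $v\neq 1$ and $u$ commensurates $\langle v\rangle$, then $\langle u, v\rangle$ is infinite cyclic.

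\begin{theorem}[Gersten \cite{gersten}]
\label{gersten}
Finitely presented subgroups of hyperbolic groups of cohomological dimension at most two are hyperbolic.
\end{theorem}

The first assertion below is due to Bestvina and Feighn \cite{bf} and Kapovich \cite{kapovich}, and the second to Wise \cite[Chapter 13]{wise}. As there, virtually special means virtually compact special.

\begin{theorem}
\label{combination}
Let $G$ be an acylindrical HNN-extension of a hyperbolic group $H$ along quasi-convex subgroups. Then $G$ is hyperbolic and $H$ is quasi-convex in $G$. If $H$ is virtually special, then so is $G$.
\end{theorem}

\subsection{\texorpdfstring{$L^2$}{L2}-homology}

Our reference is \cite[Chapter 6]{luck}. Every module over the von Neumann algebra $\cN(G)$ of a group $G$ has a dimension in $[0,\infty]$, which is additive on exact sequences and continuous along increasing unions. For a left $\Z G$-module $V$, put
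\[
\cH_i(G; V) = \Tor_i^{\Z G}(\cN(G), V),\qquad \bt_i(G) = \dim\cH_i(G;\Z).
\]
For $K<G$, the functor $\cN(G)\otimes_{\cN(K)}-$ is exact and preserves dimension. So Shapiro's lemma gives, for any $G$-set $\Omega$,
\begin{equation}
\label{orbits}
\dim\cH_i(G;\Z\Omega) = \sum_{[\omega]\in G\backslash\Omega}\bt_i(G_\omega).
\end{equation}
Infinite groups have $\bt_0 = 0$. A free group $K$ has $\bt_1(K) = \max\{\rk K-1, 0\}$, and a free product of two infinite groups has $\bt_1\geq 1$. Passing to a subgroup of index $m$ multiplies $\bt_1$ by $m$.

\begin{lemma}
\label{inert}
Let $M$ be a Magnus subgroup of a torsion-free one-relator group $H$, and let $K$ be any subgroup of $H$. Then the map $\cH_1(K;\Z[H/M])\to\cH_1(K;\Z)$ is injective.
\end{lemma}

\begin{proof}
Let $I$ be the kernel of $\Z[H/M]\to\Z$. It suffices to show that $\cH_1(K; I) = 0$. In the Cayley complex of $H$, collapse each translate of the tree spanned by $M$ to a point. The result is simply connected, with vertex set $H/M$, so its cellular chains give an exact sequence
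\[
\Z H\xrightarrow{\ \partial\ }(\Z H)^s\longrightarrow I\longrightarrow 0.
\]
One coordinate of $\partial$ is right multiplication by the Fox derivative $\rho$ of the relator with respect to one of its letters that $M$ omits. No proper subword of the relator is trivial in $H$ \cite{weinbaum}, so the terms of $\rho$ do not cancel and $\rho\neq 0$. The group $H$ is left-orderable \cite{brodskii, burns_hale}, and Linnell \cite{linnell} proved that non-zero elements of the group ring of a left-orderable group act injectively on $\ell^2(H)$.

Both $\Z H$ and $\cN(K)\otimes_{\Z K}\Z H = \bigoplus_{Kh}\cN(K)h$ are right $\Z H$-submodules of $\ell^2(H)$. Hence $\partial$ is injective, so that it gives a free resolution of $I$ over $\Z K$, and it stays injective after tensoring with $\cN(K)$.
\end{proof}

\section{Exceptional intersection groups}
\label{exceptional_section}

In this section $F_k = F(a_0,\dots, a_k)$, with $k\geq 1$, and
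\[
A = \langle a_0,\dots, a_{k-1}\rangle,\qquad B = \langle a_1,\dots, a_k\rangle,\qquad C = \langle a_1,\dots, a_{k-1}\rangle.
\]
Let $r\in F_k$ be a cyclically reduced word involving $a_0$ and $a_k$, let $R$ be its normal closure and let $H = F_k/R$. The Freiheitssatz identifies $A$ and $B$ with their images in $H$. Their intersection there is \emph{exceptional} if it is larger than $C$. Such intersections were first analysed by Collins \cite{collins_04}. We need the following two results, which are also inputs to Linton's proof.

\begin{theorem}[Collins \cite{collins_08}]
\label{collins}
If $h\in H$ and $B\cap hAh^{-1}$ is not cyclic, then $h\in BA$.
\end{theorem}

\begin{theorem}[Howie {\cite[Theorem C]{howie}}]
\label{howie}
If the intersection of $A$ and $B$ is exceptional, then there are $x\in A-C$, $y\in B-C$ and $m, n\neq 0$ satisfying one of the following:
\begin{enumerate}
\item $r$ is conjugate in $F_k$ into $\langle x, y\rangle$, and $x^m = y^n$ in $H$;
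\item for some $z\in C-1$, $r$ is conjugate in $F_k$ into $\langle xy, z\rangle$, and $(xy)z^m(xy)^{-1} = z^n$ in $H$.
\end{enumerate}
\end{theorem}

\subsection{Primitive exceptional intersection words}

For coprime $p, q>0$, let $\pr_{p/q}(X, Y)$ be the Christoffel word of slope $p/q$. All that we use is that it is a primitive element of $F(X, Y)$ with exponent sums $q$ in $X$ and $p$ in $Y$ \cite{oz}, and that $\pr_{1/q}(X, Y) = X^qY$.

Call an element of $F_k$ \emph{degenerate} if it equals $x'y'$ for some $x'\in A-C$ and $y'\in B-C$ such that $\{\langle x'\rangle,\langle y'\rangle\}$ is not a malnormal family in $F_k$. With this abbreviation, the definition in \cite{linton_hyp} reads as follows.

\begin{definition}
\label{pei_word}
Let $x\in A-C$, $y\in B-C$ and $z\in C-1$. The \emph{primitive exceptional intersection words} are:
\begin{enumerate}
\item the words $\pr_{p/q}(x, y)$ for which $\{\langle x\rangle,\langle y\rangle\}$ is a malnormal family, provided that the word is not degenerate when $p/q = 1$;
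\item the words $\pr_{p/q}(xy, z)$ for which $\langle z\rangle$ is malnormal, provided that the word is not degenerate when $p/q$ is an integer.
\end{enumerate}
\end{definition}

\subsection{The hyperbolic case}

A \emph{normal generator} will mean an element of $F_k$ with normal closure $R$.

\begin{lemma}
\label{primitive}
Let $u, v\in F_k$ generate an infinite cyclic subgroup of $H$, and let $\rho\in F(X, Y)$ be such that $\rho(u, v)$ is a normal generator. Then the two exponent sums of $\rho$ are coprime, and $\pi(u, v)$ is a normal generator for every primitive $\pi\in F(X, Y)$ with the same exponent sums.
\end{lemma}

\begin{proof}
The map $\theta\colon F(X, Y)\to H$ given by $u$ and $v$ factors through $\Z^2$, where its kernel is generated by a primitive vector. Let $\pi$ be any primitive element whose exponent sums generate this kernel. Since $F(X, Y)/\normal{\pi}\cong\Z$, we have $\ker\theta = \normal{\pi}$. So $\rho$ is a product of conjugates of $\pi^{\pm1}$, with total exponent $m$ say, and $\pi(u, v)$ is a normal generator. In turn, $\pi(u, v)$ is a product of conjugates of $\rho(u, v)^{\pm1}$, with total exponent $m'$. In the first lower central quotient of $F_k$ in which $\rho(u, v)$ survives, it is central and has infinite order. There $\rho(u, v) = \rho(u, v)^{mm'}$, so $m = \pm1$. Thus the exponent sums of $\rho$ also generate the kernel.
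\end{proof}

\begin{proposition}
\label{exceptional}
If $H$ is torsion-free and hyperbolic and the intersection of $A$ and $B$ is exceptional, then some normal generator is a primitive exceptional intersection word.
\end{proposition}

\begin{proof}
Say that $x\in A-C$ and $y\in B-C$ are \emph{related} if $\langle x, y\rangle$ contains a normal generator and $x$ and $y$ have a common non-trivial power in $H$. They then generate an infinite cyclic subgroup of $H$. Their maximal roots in $F_k$ are again related.

We claim that if $x$ and $y$ are related and are not proper powers, then $\{\langle x\rangle,\langle y\rangle\}$ is a malnormal family. Otherwise $y = s^{-1}x^{\pm1}s$ for some $s\in F_k$. Then $s$ commensurates $\langle x\rangle$ in $H$, so $x$ and $s$ generate an infinite cyclic subgroup of $H$. Some normal generator is a word in $x$ and $s$ with exponent sum zero in $s$. By Lemma \ref{primitive}, its exponent sum in $x$ is $\pm1$. So $x = 1$ in $H$, contrary to the Freiheitssatz.

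\textbf{Case 1.} Some normal generator $x'y'$ is degenerate. Write $x' = x^q$ and $y' = y^p$, where $p, q\geq 1$ and $x$ and $y$ are not proper powers. Then $x$ and $y$ are related, so the claim applies to them, and it follows that $(p, q)\neq(1, 1)$. By Lemma \ref{primitive}, $p$ and $q$ are coprime and $\pr_{p/q}(x, y)$ is a normal generator. As $p/q\neq 1$, it is a word of type (1).

\textbf{Case 2.} No normal generator is degenerate, so the provisos in Definition \ref{pei_word} can be ignored. Suppose first that there are related elements $x$ and $y$, which we may take not to be proper powers. Neither is trivial in $H$, so the coprime exponent sums in Lemma \ref{primitive} are both non-zero. After inverting $x$ or $y$ if necessary, we obtain a normal generator $\pr_{p/q}(x, y)$, which has type (1) by the claim.

If there are no related elements, then the second alternative of Theorem \ref{howie} holds. Replace $z$ by its maximal root. As $xy$ commensurates $\langle z\rangle$ in $H$, Lemma \ref{primitive} applies to $xy$ and $z$. The exponent sum of $xy$ is non-zero because $z\neq 1$ in $H$. That of $z$ is non-zero too, or else $xy$ would be a normal generator and $x$ and $y$ would be related. After inverting the normal generator or $z$ if necessary, we obtain a normal generator $\pr_{p/q}(xy, z)$ of type (2).
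\end{proof}

\section{Stable, acylindrical and quasi-convex splittings}

Throughout this section $G = F/\normal{w}$ is torsion-free, $w\neq 1$, and we use the notation of Section \ref{splitting_section}.

\subsection{Stable splittings}
\label{stable_section}

We first observe that \emph{a path in $T$ with non-cyclic stabiliser is directed, up to reversal}. Any other path has two consecutive edges that both leave or both enter their common vertex. Its stabiliser is therefore conjugate into $M\cap hMh^{-1}$, where $M\in\{A, B\}$ and $h\in H-M$. Lemma \ref{inert} with $K = M$, together with (\ref{orbits}), gives
\[
\sum_{MhM}\bt_1(M\cap hMh^{-1})\leq\bt_1(M).
\]
The trivial double coset accounts for the whole right-hand side, so all the other intersections are cyclic. (This recovers a theorem of Bagherzadeh \cite{bagherzadeh}.)

\begin{theorem}
\label{stable}
Let $G$ be a torsion-free one-relator group. If an epimorphism $\phi\colon G\to\Z$ vanishes on every member of $\cL(G)$, then the Magnus splittings associated with $\phi$ are stable.
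\end{theorem}

\begin{proof}
Let $P_n$ be the set of directed paths of length $n\geq 1$ in $T$. Let $\alpha,\beta\colon P_{n+1}\to P_n$ delete the last and the first edge respectively. The fibre of $\alpha$ over a path is the set of edges leaving its last vertex, which is a copy of $H/A$. Applying Lemma \ref{inert} to the stabiliser of one path in each orbit, and inducing, we see that
\begin{equation}
\label{injective}
\alpha_*\colon\cH_1(G';\Z P_{n+1})\to\cH_1(G';\Z P_n)\quad\text{is injective for every } G'<G.
\end{equation}
Path stabilisers are free and $A$ has finite rank. So by (\ref{orbits}) the numbers $d_n = \dim\cH_1(G;\Z P_n)$ form a non-increasing sequence of non-negative integers. Fix $n$ with $d_n = d_{n+1} = d$. If $d = 0$, the splitting is stable. Suppose that $d>0$.

Let $V\subset P_n$ and $E\subset P_{n+1}$ consist of the paths with non-cyclic stabiliser. These are exactly the paths that contribute to $d$, so there are finitely many orbits of them and their stabilisers are finitely generated. Form the graph $\Gamma$ with vertex set $V$ in which each $\tau\in E$ is an edge from $\alpha(\tau)$ to $\beta(\tau)$. Let $L$ be the stabiliser of a component of $\Gamma$. It acts cocompactly on that component, so it is finitely generated, and it is not cyclic. Moreover $\alpha(E) = V$, since otherwise $\alpha_*$ would embed a module of dimension $d$ in one of dimension at most $d-1$. Each edge of $\Gamma$ raises the height of the initial vertex of a path by one, so heights are unbounded on the component. Hence $\phi(L)\neq 0$.

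We reach a contradiction by showing that $\bt_1(L) = 0$. Let $m\geq 2$ and $G_m = \phi^{-1}(m\Z)$. For $i\in\Z/m$, let $V_i\subset V$ and $E_i\subset E$ consist of the paths that start at a height congruent to $i$. Each $G$-orbit in $V$ meets $V_i$ in a single $G_m$-orbit, with the same stabilisers, and likewise for $E$. So $\cH_1(G_m;\Z V_i)$ and $\cH_1(G_m;\Z E_i)$ have dimension $d$. We have $\alpha(E_i)\subset V_i$ and $\beta(E_i)\subset V_{i+1}$. By considering the first non-zero coordinate and using (\ref{injective}), we see that
\[
\alpha_*-\beta_*\colon\bigoplus_{i=0}^{m-2}\cH_1(G_m;\Z E_i)\longrightarrow\bigoplus_{i=0}^{m-1}\cH_1(G_m;\Z V_i) = \cH_1(G_m;\Z V)
\]
is injective. Its cokernel therefore has dimension $d$.

Let $J$ be the image of $\alpha-\beta\colon\Z E\to\Z V$, so that $\Z V/J = \Z[\pi_0\Gamma]$. In the exact sequence
\[
\cH_1(G_m;\Z V)\longrightarrow\cH_1(G_m;\Z[\pi_0\Gamma])\longrightarrow\cH_0(G_m; J),
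\]
the first map kills the image of $\alpha_*-\beta_*$. The last term is a quotient of $\cH_0(G_m;\Z E)$, which has dimension zero because the stabilisers are infinite. So the middle term has dimension at most $d$. Its summand $\cH_1(G_m;\Z[G/L])$ has dimension $m\,\bt_1(L)$, by (\ref{orbits}) and the index formula. Thus $m\,\bt_1(L)\leq d$ for all $m\geq 2$, and $L\in\cL(G)$.
\end{proof}

To find a suitable $\phi$ we use the dependence theorem. A malnormal family $\{\langle u_j\rangle\}$ of cyclic subgroups of a free group $E$ is \emph{dependent} if there is no splitting $E = E'*\langle u_i\rangle$ with $u_j$ conjugate into $E'$ for all $j\neq i$. The following is \cite[Theorem 1.16]{lw} in the case where no roots are adjoined.

\begin{theorem}[Louder--Wilton]
\label{dependence}
Let $E_1,\dots, E_l$ be finitely generated subgroups of $F$. Suppose that, for each $i$, the elements $g_{ij}wg_{ij}^{-1}$, where $1\leq j\leq n_i$, $g_{ij}\in F$ and $g_{i1} = 1$, lie in $E_i$ and generate a dependent malnormal family of cyclic subgroups of $E_i$. Then the subgroup of $F$ generated by all the $E_i$ and $g_{ij}$ has rank at most $2+\sum_i(\rk E_i-1-n_i)$.
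\end{theorem}

\begin{proposition}
\label{character}
If $\rk F\geq 3$, then some epimorphism $G\to\Z$ vanishes on every member of $\cL(G)$.
\end{proposition}

\begin{proof}
Fix $L\in\cL(G)$. For a group $Q$ with a map to $G$, let $h(Q)$ be the dimension of $H_1(Q;\cN(G))$, so that $h(L) = 0$. Consider tuples $(E; u_1,\dots, u_n)$, where $E<F$ is finitely generated with image $L$ and the $u_j\in E$ are conjugate in $F$ to $w$. Put $Q = E/\normal{u_1,\dots, u_n}$.

There is a tuple with $h(Q)<1$. Indeed, present $L$ on finitely many generators. The $1$-cycles with coefficients in $\cN(G)$ have finite dimension, equal to that of the $1$-boundaries. By continuity of dimension, finitely many of the relators already define a group $Q_0$ with $h(Q_0)<1$. Lift the generators to $F$ and write these relators as products of conjugates of $w^{\pm1}$. Let the $u_j$ be the conjugates of $w$ involved, and let $E$ be generated by them and the lifts. Then $Q$ is a quotient of $Q_0$, so $h(Q)\leq h(Q_0)$.

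Among the tuples with $h(Q)<1$, choose one with $n$ minimal. Computing the Euler characteristic of the presentation complex of $Q$ with coefficients in $\cN(G)$ gives $1-\rk E+n\geq -h(Q)>-1$. As $L$ is not cyclic, it follows that
\[
n\geq\rk E-1\geq 1.
\]
The $u_j$ are not proper powers and, by minimality, no two are conjugate in $E$ up to inversion. So they generate a malnormal family. The family is dependent, since otherwise we could pass from $E$ to $E'$ and discard $u_i$ without changing $Q$.

Now take such tuples for finitely many members of $\cL(G)$, and conjugate each so that $u_1 = w$. By Theorem \ref{dependence}, the subgroups $E$ all lie in one subgroup of $F$ of rank at most two. Consequently $w$ and the subgroups $E$ chosen for all members of $\cL(G)$ span a subspace of $H_1(F;\Q)$ of dimension at most two. Some epimorphism $F\to\Z$ kills this subspace.
\end{proof}

When $\rk F = 2$ we have $S = \{a\}$, and after conjugating $a$ we may assume that $I_a = \{0,\dots, k\}$. If $k = 0$ the edge groups are trivial. If $k\geq 1$ we are in the setting of Section \ref{exceptional_section}. The next observation is taken from \cite{linton_hier}.

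\begin{lemma}
\label{rank_two}
If $\rk F = 2$ and the intersection of $A$ and $B$ is not exceptional, then the splitting is stable.
\end{lemma}

\begin{proof}
Let $g_0A,\dots, g_nA$ be a directed path whose stabiliser is non-cyclic. Choose $c\neq 1$ in the stabiliser and put $c_i = g_i^{-1}cg_i\in A$. We have $g_{i+1} = g_ith$ for some $h\in H$ with $B\cap hAh^{-1}$ non-cyclic. By Theorem \ref{collins}, $h = uv$ with $u\in B$ and $v\in A$. Then
\[
u^{-1}(t^{-1}c_it)u = vc_{i+1}v^{-1}\in A\cap B = C.
\]
So the cyclically reduced form of $c_{i+1}$ in $A$ is that of $c_i$ with all subscripts raised by one. Hence $n<k$.
\end{proof}

\subsection{Acylindrical splittings}

\begin{proposition}
\label{acylindrical}
Suppose that $H$ is hyperbolic, that $A$ and $B$ are quasi-convex in $H$, and that $G$ contains no $\bs(1, m)$ with $m\neq 0$. If the splitting is stable, then it is acylindrical.
\end{proposition}

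\begin{proof}
For each $n$, the paths of length $n$ with non-trivial stabiliser fall into finitely many orbits. This follows by induction on $n$: the stabiliser $K$ of a path is quasi-convex in the stabiliser of its last vertex, so only finitely many $K$-orbits of edges at that vertex have non-trivial stabiliser in $K$.

Choose $n$ so that paths of length $n$ have cyclic stabilisers. If the splitting is not acylindrical, then some path with non-trivial stabiliser is long enough to contain distinct subpaths $\sigma$ and $g\sigma$ of length $n$, traversed in the same direction. Then $g$ acts hyperbolically on $T$, its axis contains the first edge $e$ of $\sigma$, and $g$ commensurates the infinite cyclic group $G_\sigma$. Let $\langle c\rangle$ be the maximal cyclic subgroup of the free group $G_e$ that contains $G_\sigma$.

The elements $g^{-1}cg$, $c$ and $gcg^{-1}$ have a common power $z\neq 1$, which is elliptic and is central in the group they generate. If this group contained a hyperbolic element $h$, then $\langle z, h\rangle\cong\Z^2 = \bs(1, 1)$. So it fixes a vertex $v$. After replacing $g$ by $g^{-1}$ if necessary, $e$ separates $v$ from $ge$. Then $gcg^{-1}$ fixes $e$, and it has a power in common with $c$, so $gcg^{-1} = c^m$ for some $m\neq 0$. Every element of $\bs(1, m)$ has the form $g^{-i}c^jg^l$. As $g$ is hyperbolic and $c$ is elliptic of infinite order, such an element is trivial in $G$ only if $i = l$ and $j = 0$. So $\langle c, g\rangle\cong\bs(1, m)$, a contradiction.
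\end{proof}

\subsection{Quasi-convex Magnus subgroups}

\begin{lemma}
\label{qc_step}
Suppose that the splitting is acylindrical and that $H$ is hyperbolic with quasi-convex Magnus subgroups. If $a\in S$ and some $a_i$ occurs in $r$, then $M = \langle t, S-\{a\}\rangle$ is quasi-convex in $G$.
\end{lemma}

\begin{proof}
By Theorem \ref{combination}, $G$ is hyperbolic, and $A$ and $M_0 = \langle x_i\mid x\neq a,\ i\in I_x\rangle$ are quasi-convex in $G$. Both lie in the Magnus subgroup of $H$ that omits only the last $a_i$. So $M_0\cap A$ is generated by their common generators, and $t^{-1}(M_0\cap A)t<M_0$. Symmetrically, $t(M_0\cap B)t^{-1}<M_0$. Hence each $g\in M = \langle M_0, t\rangle$ has an expression
\[
g = g_0t^{\epsilon_1}g_1\cdots t^{\epsilon_n}g_n,\qquad g_i\in M_0,\quad\epsilon_i = \pm1,
\]
that is reduced in the HNN-extension $G$.

We work in the Cayley graph of $G$ on $t$ and the generators of $H$. All bounds will be independent of $g$. Let $\eta$ be the path from $1$ to $g$ that follows this expression, using a geodesic for each $g_i$. It stays boundedly close to $M$, so it suffices to show that a geodesic $\gamma$ from $1$ to $g$ stays boundedly close to $\eta$. Let $e_1,\dots, e_n$ be the edges of $T$ from $H$ to $gH$, regarded as cosets of $A$. The projections of $\eta$ and $\gamma$ to $T$ cross these edges, so we may choose vertices $p_i\in\eta\cap e_i$ and $q_i\in\gamma\cap e_i$ that occur in order, with $p_i$ on the $i$th $t$-edge of the expression.

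Choose $\ell\geq 1$ so that paths with $\ell+1$ edges have trivial stabiliser. We claim that the geodesics $[p_i, p_{i+\ell}]$ and $[q_i, q_{i+\ell}]\subset\gamma$ come boundedly close to each other. If they were very far apart, then by thinness of quadrilaterals many vertices of $[p_i, q_i]$ would be boundedly close to $[p_{i+\ell}, q_{i+\ell}]$. Since $A$ is quasi-convex, there would be many $u\in e_i$ with $us\in e_{i+\ell}$ for some $s$ of bounded length. Two of them, $u\neq u'$, would share the same $s$. But then $u'u^{-1}$ would fix both $e_i$ and $e_{i+\ell}$, which is impossible.

Between $p_i$ and $p_{i+\ell}$, the path $\eta$ consists of boundedly many geodesics, so $[p_i, p_{i+\ell}]$ stays boundedly close to this part of $\eta$. Apply the claim for $i = 1, 1+\ell, 1+2\ell,\dots$. This cuts $\gamma$ and $\eta$ into corresponding pieces with boundedly close endpoints, each piece of $\eta$ consisting of boundedly many geodesics. Thinness of polygons finishes the proof.
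\end{proof}

\begin{theorem}
\label{quasiconvex}
In a torsion-free hyperbolic one-relator group, every Magnus subgroup is quasi-convex.
\end{theorem}

\begin{proof}
Let $G = F(\Sigma)/\normal{w}$. We use induction on $|w|$. Two reductions apply to any presentation. It is enough to treat Magnus subgroups that omit a single letter, as the others are free factors of these. We may then discard the letters that do not occur in the relator, as they generate a free factor of both the group and the subgroup. So let $M = \langle\Sigma-\{a\}\rangle$, and assume that all letters occur in $w$. If $|\Sigma|\leq 2$, then $M$ is cyclic and we are done. Otherwise take $\phi$ from Proposition \ref{character}.

Extend $\phi$ to the hyperbolic one-relator group $\widehat G = G*\langle t\rangle$ by $\phi(t) = 1$. Members of $\cL(\widehat G)$ are freely indecomposable and non-cyclic, hence conjugate into $G$, so $\phi$ kills them all. By Theorem \ref{stable}, the Magnus splitting of $\widehat G$ given by $t$ and $S = \{xt^{-\phi(x)}\mid x\in\Sigma\}$ is stable. Its vertex group $H$ is hyperbolic by Theorem \ref{gersten}.

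We claim that the Magnus subgroups of $H$ are quasi-convex. Regard the generator $t^{-i}xt^{i-\phi(x)}$ as an edge from $i$ to $i-\phi(x)$ in a graph with vertex set $\Z$. The relator $r$ of $H$ is then a cyclically reduced closed path of length $|w|$, and not all of its edges are loops. Make the two reductions for $H$, and let $M'$ be the Magnus subgroup omitting the edge $e$. Choose an edge $f$ of $r$ that is not a loop, with $f\neq e$ if possible. Say $f$ goes from $u$ to $v$. For each other edge $y$, put $\bar y = f^{\epsilon}yf^{-\delta}$, where $\epsilon = 1$ if $y$ starts at $v$, $\delta = 1$ if $y$ ends at $v$, and they are zero otherwise. In the basis formed by $f$ and the $\bar y$, the relator is conjugate to the cyclically reduced word $\bar r$ obtained from $r$ by deleting $f^{\pm1}$ and barring the other letters. So
\[
H = H_0*\langle f\rangle,\qquad H_0 = \langle\bar y\mid\bar r\rangle,\qquad|\bar r|<|w|,
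\]
and the Magnus subgroups of $H_0$ are undistorted by induction. If $f\neq e$, then $M'$ is the free product of $\langle f\rangle$ and a Magnus subgroup of $H_0$. If $f = e$, then every other edge is a loop at $u$ or at $v$, and both kinds occur. In that case $M' = M_u*f^{-1}M_vf$ for Magnus subgroups $M_u$ and $M_v$ of $H_0$. In both cases the normal form for free products shows that $M'$ is undistorted in $H$. This proves the claim.

The splitting of $\widehat G$ is now acylindrical by Proposition \ref{acylindrical}. By Lemma \ref{qc_step}, the subgroup $\langle t, S-\{at^{-\phi(a)}\}\rangle = M*\langle t\rangle$ is undistorted in $\widehat G$. Therefore $M$ is undistorted in $G$.
\end{proof}

\section{Primitive extension groups}
\label{pe_section}

Regard $F_k$ as a subgroup of $F(a, t)$ by setting $a_i = t^{-i}at^i$.

\begin{definition}[Linton \cite{linton_hyp}]
\label{pe_group}
A \emph{primitive extension group} is a group with a presentation $\langle a, t\mid r\rangle$ in which $r\in F_k$ is a primitive exceptional intersection word, for some $k\geq 1$.
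\end{definition}

\begin{example}
\label{bs_example}
For $m\neq 0$, the group $\bs(1, m)$ has relator $a_0^ma_1^{-1} = \pr_{1/|m|}(a_0^{\pm1}, a_1^{-1})$. Here $C = 1$, so the relator has only one factorisation $x'y'$, and it is not degenerate when $|m| = 1$. Thus $\bs(1, m)$ is a primitive extension group.
\end{example}

\begin{theorem}
\label{main}
Let $G$ be a one-relator group. If every primitive extension subgroup of $G$ is hyperbolic, then so is $G$. If every such subgroup is also virtually special, then so is $G$.
\end{theorem}

\begin{proof}
Let $G = F(\Sigma)/\normal{w}$. We prove both statements by induction on $|w|$. Free groups are hyperbolic and virtually special, and so are one-relator groups with torsion, by Newman \cite{newman} and Wise \cite{wise}. So suppose that $w$ is non-trivial and not a proper power. Both properties pass to free products with free groups, so we may assume that every letter of $\Sigma$ occurs in $w$. If $|\Sigma| = 1$, then $G$ is trivial. If $|\Sigma| = 2$, let $\phi\colon G\to\Z$ be any epimorphism. If $|\Sigma|\geq 3$, take $\phi$ from Proposition \ref{character}. Form a Magnus splitting associated with $\phi$.

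The vertex group is $H = F'/\normal{r}$, where $F'$ is a finitely generated subgroup of $F(\Sigma)$ killed by $\phi$ and $r$ is conjugate to $w$. In the cover of the rose on $\Sigma$ that corresponds to $F'$, the conjugacy class of $r$ is represented by a closed lift of $w$. This lift crosses an edge whose label is not killed by $\phi$, and such an edge is not a loop. A maximal tree containing it gives a basis of $F'$ in which $r$ is conjugate to a word shorter than $w$. The hypothesis of the theorem passes to the subgroup $H$, so by induction $H$ is hyperbolic (and virtually special). By Theorem \ref{quasiconvex}, $A$ and $B$ are quasi-convex in $H$.

If $|\Sigma| = 2$ and the intersection of $A$ and $B$ is exceptional, then Proposition \ref{exceptional} shows that $G$ is itself a primitive extension group, and there is nothing to prove. In all other cases the splitting is stable, by Lemma \ref{rank_two} or Theorem \ref{stable}. By Example \ref{bs_example}, $G$ contains no $\bs(1, m)$ with $m\neq 0$. So the splitting is acylindrical by Proposition \ref{acylindrical}, and Theorem \ref{combination} shows that $G$ is hyperbolic (and virtually special).
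\end{proof}

In particular, Gersten's conjecture reduces to the case of primitive extension groups. A group is \emph{$2$-free} if all of its two-generator subgroups are free. The primitive extension subgroups of such a group are free, which gives the following.

\begin{corollary}[Linton \cite{linton_hier}]
\label{two_free}
Every $2$-free one-relator group is hyperbolic and virtually special.
\end{corollary}

\end{document}
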